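\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Legendre curves and the Yui-Zagier formula]{Legendre curves and the Yui-Zagier factorization formula for $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

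\begin{abstract}
We give a short proof of the factorization formula, conjectured by Yui and Zagier, for the norm of a difference of two CM values of the Weber function $\omega_2$. The problem is turned into one about congruences between Legendre parameters. We count the congruences by counting lattices in Tate modules, and we find the depth of each one from an elementary lemma on power series. Only classical facts about elliptic curves are quoted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} found the prime factorization of the norm of a difference of two singular moduli. Yui and Zagier \cite{YZ} later predicted similar formulas for the Weber functions. The first of these concerns
$$
\omega_2(\tau)=2^{12}\frac{\Delta(2\tau)}{\Delta(\tau)}.
$$

Throughout, $d_1\equiv d_2\equiv 1\pmod 8$ are coprime negative fundamental discriminants. Put $D=d_1d_2$, $E_i=\Q(\sqrt{d_i})$, $F=\Q(\sqrt D)$ and $E=E_1E_2$. We take $\sqrt{d_i}$ in the upper half plane and $\sqrt D>0$, so that $\sqrt{d_1}\sqrt{d_2}=-\sqrt D$. Each ideal class of $E_i$ is represented by an integral ideal
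$$
\fa_i=\Z a_i+\Z\frac{b_i+\sqrt{d_i}}2\quad\text{with $a_i>0$ odd},\qquad\text{and we put}\quad \tau_{\fa_i}=\frac{b_i+\sqrt{d_i}}{2a_i}.
$$
For a fractional ideal $\mathfrak b$ of $F$, let $\rho(\mathfrak b)$ be the number of integral ideals of $E$ with relative norm $\mathfrak b$. Finally, let
$$
\mathcal M=\{m\in\Z:\ m^2<D,\ m^2\equiv D \pmod{16}\}.
$$
For $m\in\mathcal M$, which is necessarily odd, we always write
$$
t=\frac{m+\sqrt D}2,\qquad n=\frac{D-m^2}{16},
$$
and $\fp_t$ denotes the prime of $F$ above $2$ that contains $t$.

\begin{theorem}[Roskam, Yang-Yin]\label{main}
One has
$$
\sum_{[\fa_i]\in\Cl(E_i)}\log|\omega_2(\tau_{\fa_1})-\omega_2(\tau_{\fa_2})|^2
=\sum_{m\in\mathcal M}\ \sum_{\fp\text{ inert in }E/F}\frac{1+\ord_\fp(t)}2\,\rho(t\fp^{-1}\fp_t^{-2})\log\norm(\fp).
$$
\end{theorem}

For example, if $(d_1,d_2)=(-7,-15)$, then $\mathcal M=\{\pm3,\pm5\}$ and both sides equal $\log(3^45^2)$.

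We know of three earlier proofs. Roskam \cite{Ro} adapted the analytic method of \cite{GZ}, with Green functions, Hilbert Eisenstein series and holomorphic projection. Yang and Yin \cite[Theorem 1.3]{YY}, whose formulation we follow, wrote $\omega_2(z_1)-\omega_2(z_2)$ as a Borcherds product and applied the big CM value formula of \cite{BKY}. Li and Yang \cite{LY} extended that method to the other powers of the Weber invariants. Recently Tsai and Ye \cite{TY} gave an algebraic proof, which is the closest to ours. They compute intersections on the moduli stack of level $2$ by means of the special cycles of Kudla and Yang \cite{KY}. Their point count comes from a theorem of \cite{KY} expressing it as a coefficient of an Eisenstein series, followed by a calculation with local Whittaker functions. Their multiplicities come, through \cite{KY}, from Gross's theory of canonical liftings \cite{Gr}.

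The proof below is also algebraic, but it obtains the count and the multiplicities directly. It needs no stacks, Eisenstein series or canonical liftings, and it does not use the Gross-Zagier formula. There are three steps.

The first is to pass to Legendre's family $y^2=x(x-1)(x-\lambda)$, in which $\omega_2=16(\lambda+\lambda^{-1}-2)$. The product to be factored becomes a product of numbers $4(\lambda_1-\lambda_2)$. A congruence $\lambda_1\equiv\lambda_2$ is simply a congruence between two equations, so no isomorphisms have to be counted or lifted.

The second is to count the congruences. Each one yields a supersingular curve with two complex multiplications, and half of their commutator is an endomorphism $\gamma$ of degree $n$, for some $m\in\mathcal M$. For fixed $m$, these curves correspond to stable lattices in the Tate modules of a single curve, and the lattices can be listed.

The third is to show that, for $p\nmid D$, a congruence modulo exactly $p^r$ forces $\ord_p n=2r-1$. We compose a power series representing $4\gamma$ with multiplication by $p$ in both orders, and compare the lowest terms modulo $p^2,\dots,p^{r+1}$.

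Several of the ideas are not new. The overall plan is that of the algebraic proof in \cite{GZ}, developed further in \cite{Do} and \cite{HY}. Fixing the two quadratic orders and varying the quaternion order around them goes back to Gross, Kohnen and Zagier \cite[Chapter I]{GKZ}. The unstable point of order $2$, the element $\gamma$, the factorization of $t\fp_t^{-2}$ and the use of $j\equiv\omega_2^2$ at the prime $2$ all appear in \cite{TY}. The multiplicity in Proposition \ref{depth} is the one given by Gross's theorem, and testing a power series against multiplication by $p$ is a familiar device (see \cite{LT}, \cite{Ke}). What we add is the reduction to Legendre parameters and the direct proofs of Propositions \ref{count} and \ref{depth}.

Sections \ref{legendre}, \ref{lattices} and \ref{series} carry out the three steps, and Section \ref{final} puts them together.

\section{Legendre parameters of CM curves}\label{legendre}

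\subsection{Classical facts}
Let $A_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$, with its points of order $2$ listed as $(0,0)$, $(1,0)$, $(\lambda,0)$. Over an algebraically closed field of characteristic $\ne2$, an elliptic curve with an ordering of its points of order $2$ is isomorphic to $A_\lambda$ for exactly one $\lambda$, and the isomorphism is unique up to sign. Exchanging the last two points replaces $\lambda$ by $\lambda^{-1}$. Write $\OO_i$ for the ring of integers of $E_i$, and $\End^0=\End\otimes\Q$. We use the following facts.

\begin{enumerate}
\item[(F1)] The curves $\C/\fa$, $[\fa]\in\Cl(E_i)$, represent the isomorphism classes of complex elliptic curves with endomorphism ring $\OO_i$. Their $j$-invariants are algebraic integers, so they have potentially good reduction everywhere \cite{La}.

\item[(F2)] Homomorphisms between curves with good reduction extend to the smooth models, and reduction preserves their degrees. An endomorphism of an elliptic curve over an Artin local ring is zero if it is zero on the closed fibre \cite[Theorem 2.4.2]{KM}.

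\item[(F3)] For an elliptic curve $A$ over $\overline\F_p$, either $\End^0(A)$ is a quadratic field, or $A$ is supersingular and $\End^0(A)$ is the quaternion algebra ramified exactly at $p$ and $\infty$. Supersingular curves exist and are all isogenous. They have no points of order $p$, and their endomorphism rings are maximal orders (\cite{De}, \cite[Chapter 42]{Vo}).

\item[(F4)] (Deuring) Given a place of $\overline\Q$ above $p$, every elliptic curve over $\overline\F_p$ with one endomorphism is the reduction of such a pair over $\overline\Q$ \cite[Chapter 13, Theorem 14]{La}.

\item[(F5)] (Igusa) Let $p$ be odd, and let $\sum c_\nu(\lambda)z^\nu\in\Z[\lambda][[z]]$ be multiplication by $p$ on $A_\lambda$ in the parameter $z=-x/y$. Modulo $p$, the $c_\nu$ with $\nu<p$ vanish and $c_p$ is the Hasse invariant. Its roots are the supersingular values of $\lambda$, and they are simple (\cite[IV.4.4, V.4.1]{Si}, \cite[Section 12.4]{KM}).
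\end{enumerate}

\subsection{The norm in terms of Legendre parameters}
Put $\theta_i=\frac{1+\sqrt{d_i}}2$, with minimal polynomial $f_i=X^2-X+\frac{1-d_i}4$. Let $A$ be an elliptic curve in characteristic $\neq2$, and let $\alpha\in\End(A)$ be a root of $f_1$ or $f_2$. Since $\alpha$ has trace $1$ and even degree, it acts on $A[2]$ with eigenvalues $0$ and $1$. So exactly one point of order $2$ is not an eigenvector. We call it the \emph{free point} of $\alpha$. Two such endomorphisms have the same free point exactly when they have the same eigenlines, that is, when they commute on $A[2]$.

Let $\Lambda_i$ be the set of $\lambda\in\overline\Q\setminus\{0,1\}$ such that $A_\lambda$ has an endomorphism $\alpha_\lambda$ which acts on the tangent space by $\theta_i$ and has free point $(0,0)$. This set is stable under $\Gal(\overline\Q/\Q)$, because $1-\alpha_\lambda$ has the same free point. By (F1) and $\OO_i^\times=\{\pm1\}$, it consists of two distinct numbers $\lambda^{\pm1}$ for each ideal class of $E_i$.

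\begin{lemma}\label{unit}
Let $\fa=\fa_i$ be one of the chosen ideals, and let $\lambda^{\pm1}\in\Lambda_i$ belong to its class. Then $\omega_2(\tau_\fa)=16(\lambda+\lambda^{-1}-2)$, and this number is an algebraic unit.
\end{lemma}

\begin{proof}
Both statements are classical, and we recall the argument. For lattices $L\subset L'$ of index $2$ in $\C$, put $\omega(L,L')=\Delta(L')/\Delta(L)$. The quotient of $y^2=x^3+ux^2+wx$ by $(0,0)$ is $y^2=x^3-2ux^2+(u^2-4w)x$, and the isogeny preserves $dx/y$ up to sign \cite[III.4.5]{Si}. The ratio of the two discriminants is $16(u^2-4w)/w$. So if $\C/L\cong A_\lambda$, the values of $\omega(L,L')$ for the three points of order $2$ are, in order,
$$
\frac{16(1-\lambda)^2}{\lambda},\qquad\frac{16\lambda^2}{1-\lambda},\qquad\frac{16}{\lambda(\lambda-1)}.
$$
Their product is $-2^{12}$, and each satisfies
\begin{equation}\label{cubic}
(\omega+16)^3=j(L)\,\omega .
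\end{equation}

Let $a=\norm(\fa)$. By homogeneity, $\omega_2(\tau_\fa)=\omega(\fa,\fa+\Z\frac a2)$. Write $2\OO_i=\fq\bar\fq$. The eigenlines in the $2$-torsion of $\C/\fa$ are $\fq^{-1}\fa/\fa$ and $\bar\fq^{-1}\fa/\fa$. As $a$ is odd, $a/2$ lies in neither, so it is the free point. This proves the formula. Next, $\fq^{-1}\fa$ runs through the class group when $\fa$ does, so
$$
\prod_{[\fa]}\omega(\fa,\fq^{-1}\fa)\,\omega(\fa,\bar\fq^{-1}\fa)
=\prod_{[\fa]}\omega(\fa,\fq^{-1}\fa)\,\omega(\fq^{-1}\fa,\tfrac12\fa)=\prod_{[\fa]}2^{12}.
$$
Hence $\prod_{[\fa]}\omega_2(\tau_\fa)=\pm1$. Each factor is an algebraic integer by \eqref{cubic}, and is therefore a unit.
\end{proof}

\begin{proposition}\label{resultant}
Let $J=\prod_{[\fa_1],[\fa_2]}(\omega_2(\tau_{\fa_1})-\omega_2(\tau_{\fa_2}))^2$. Then
$$
J=\prod_{(\lambda_1,\lambda_2)\in\Lambda_1\times\Lambda_2}4(\lambda_1-\lambda_2),
$$
and $J$ is an odd rational integer.
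\end{proposition}

\begin{proof}
The product of the four numbers $\lambda_1^{\pm1}-\lambda_2^{\pm1}$ is $(\lambda_1+\lambda_1^{-1}-\lambda_2-\lambda_2^{-1})^2$. With Lemma \ref{unit}, this gives the formula. The algebraic integer $J$ is thus Galois invariant, so $J\in\Z$.

Suppose that $\omega_2(\tau_{\fa_1})\equiv\omega_2(\tau_{\fa_2})$ at a place above $2$. Both numbers are units, so \eqref{cubic} gives $j(\fa_i)\equiv\omega_2(\tau_{\fa_i})^2$, and the two curves have the same reduction $A$. Then $\End^0(A)$ contains $E_1$ and $E_2$, so by (F3) it is a quaternion algebra ramified at $2$. This is impossible, since $2$ splits in $E_1$.
\end{proof}

\subsection{Reduction at an odd prime}
Until the end of Section \ref{series}, fix a prime $\fp$ of $F$ above an odd prime $p$. Extend $\ord_\fp$ to a valuation $v$ of $\overline\Q$, with residue field $k=\overline\F_p$. Let $I\subset\Gal(\overline\Q/F)$ be the inertia group of $v$, and let $W$ be the valuation ring of its fixed field. Then $W$ is a discrete valuation ring with normalized valuation $v$ and residue field $k$. It contains $\theta_1$ and $\theta_2$, because $E=F(\sqrt{d_i})$ for both $i$ and one of the $d_i$ is prime to $p$.

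If $j(A_\lambda)=256(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$ is integral at $v$, then $\lambda$ and $\lambda-1$ are units at $v$, so the Legendre equation has good reduction. This applies to all $\lambda\in\Lambda_i$. We say that an endomorphism of an elliptic curve over $k$ has \emph{type $i$} if it is a root of $f_i$ and acts on the tangent space by the residue of $\theta_i$.

\begin{lemma}\label{reduction}
Reduction of $(\lambda,\alpha_\lambda)$ is a bijection from $\Lambda_i$ to the set of pairs $(\mu,\alpha)$, where $\mu\in k\setminus\{0,1\}$ and $\alpha\in\End(A_\mu)$ has type $i$ and free point $(0,0)$. Moreover, $\lambda$ and $\alpha_\lambda$ are defined over $W$.
\end{lemma}

\begin{proof}
Lift a given $(A_\mu,\alpha)$ by (F4). The ordering of the $2$-torsion lifts as well, so we may take the lift to be $A_\lambda$ with $\lambda$ reducing to $\mu$. The lifted endomorphism has free point $(0,0)$ and acts on the tangent space by $\theta_i$ or $1-\theta_i$. In the second case $\theta_i\equiv1-\theta_i$, so $p\mid d_i$. We then conjugate the lift by an element of the inertia group of $v$ over $\Q$ that negates $\sqrt{d_i}$. This proves surjectivity.

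Suppose that $\lambda,\lambda'\in\Lambda_i$ both give $(\mu,\alpha)$. By (F3), the centralizer of $\alpha$ in $\End(A_\mu)$ is an order of $\Q(\alpha)$, so it is $\Z[\alpha]\cong\OO_i$. Every homomorphism $A_\lambda\to A_{\lambda'}$ intertwines $\alpha_\lambda$ and $\alpha_{\lambda'}$, as one sees on tangent spaces. The reductions of these homomorphisms therefore form a nonzero ideal $\mathfrak c$ of $\Z[\alpha]$, and $\norm(\mathfrak c)$ divides all their degrees. But the degrees of the isogenies $\C/\fa\to\C/\fa'$ are the norms of the integral ideals in one ideal class, and these have no common factor. So $1\in\mathfrak c$. The identity of $A_\mu$ thus lifts to an isomorphism $A_\lambda\to A_{\lambda'}$, which respects the orderings. Hence $\lambda=\lambda'$.

Finally, $I$ fixes $\theta_i$ and does not change reductions. By injectivity it fixes $\lambda$, and then it fixes $\alpha_\lambda$.
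\end{proof}

\section{Congruent pairs and lattices in Tate modules}\label{lattices}

\subsection{The invariant of a congruent pair}
Call $(\lambda_1,\lambda_2)\in\Lambda_1\times\Lambda_2$ \emph{congruent} if $v(\lambda_1-\lambda_2)>0$. By a \emph{triple} we mean an elliptic curve $A$ over $k$ with endomorphisms $\alpha_1,\alpha_2$, of types $1$ and $2$, that commute on $A[2]$.

By Lemma \ref{reduction}, a congruent pair amounts to a triple together with an ordering of the points of order $2$ that begins with the common free point, up to isomorphism. A triple has two such orderings, and its automorphism group is $\Z[\alpha_1]^\times=\{\pm1\}$. Therefore
\begin{equation}\label{two}
\text{each isomorphism class of triples comes from exactly two congruent pairs.}
\end{equation}

For $m\in\Q$, let $B_m$ be the $\Q$-algebra generated by $s_1,s_2$ subject to
$$
s_1^2=d_1,\qquad s_2^2=d_2,\qquad s_1s_2+s_2s_1=2m.
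$$
In $B_m$ we put
$$
\alpha_i=\frac{1+s_i}2,\qquad \gamma=\frac{\alpha_1\alpha_2-\alpha_2\alpha_1}2=\frac{s_1s_2-m}4 .
$$
The relations give $\gamma s_i=-s_i\gamma$, $\gamma^2=(m^2-D)/16$, and
\begin{equation}\label{generate}
d_1\alpha_2=2s_1\gamma+m\alpha_1+\frac{d_1-m}2,\qquad
d_2\alpha_1=-2s_2\gamma+m\alpha_2+\frac{d_2-m}2 .
\end{equation}
In particular, for $m\in\mathcal M$ and either $i$, $B_m$ is the definite quaternion algebra $(d_i,-n)_\Q$.

\begin{lemma}\label{invariant}
Let $(A,\alpha_1,\alpha_2)$ be a triple, and put $s_i=2\alpha_i-1$. Then $A$ is supersingular, $s_1s_2+s_2s_1=2m$ for some $m\in\mathcal M$, and $\End^0(A)=B_m$. Moreover,
\begin{equation}\label{star}
t\in\fp,\quad\text{and $p$ is the only finite prime at which $B_m$ ramifies.}
\end{equation}
\end{lemma}

We call $m$ the \emph{invariant} of the triple, and of the congruent pairs that give it.

\begin{proof}
Since $\End^0(A)$ contains $E_1$ and $E_2$, it is the quaternion algebra of (F3), and $s_1,s_2$ do not commute. They have trace zero, so $s_1s_2+s_2s_1=2m$ with $m\in\Q$. The commutator of $\alpha_1$ and $\alpha_2$ kills $A[2]$, so $\gamma$ is a nonzero endomorphism. Hence $m=s_1s_2-4\gamma$ is an integer and $(D-m^2)/16=\deg\gamma$ is a positive integer. Thus $m\in\mathcal M$ and $\End^0(A)=B_m$. Finally, the zero endomorphism $s_1s_2+s_2s_1-2m$ acts on the tangent space by the residue of $-4t$, so $t\in\fp$.
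\end{proof}

\subsection{The number of triples}
For each prime $\ell$, choose an index $i=i(\ell)$ with $\ell\nmid d_i$. Put $\epsilon(\ell)=1$ if $\ell$ splits in $E_i$, and $\epsilon(\ell)=-1$ if it is inert.

\begin{lemma}\label{ideals}
Let $m\in\mathcal M$. Then \eqref{star} holds if and only if $\fp$ is inert in $E$ and $\rho(t\fp^{-1}\fp_t^{-2})\ne0$. In that case $\epsilon(p)=-1$, $\ord_\fp t=\ord_pn$, and
$$
\rho(t\fp^{-1}\fp_t^{-2})=\prod_{\epsilon(\ell)=1}(1+\ord_\ell n).
$$
\end{lemma}

\begin{proof}
For $i=i(\ell)$, the Hilbert symbol $(d_i,-n)_\ell$ equals $\epsilon(\ell)^{\ord_\ell n}$. So $B_m$ ramifies at $\ell$ exactly when $\epsilon(\ell)=-1$ and $\ord_\ell n$ is odd. On the other hand, $\OO_F=\Z[t]$ gives $\OO_F/t\OO_F\cong\Z/4n\Z$. Hence
$$
t\fp_t^{-2}=\prod_{\ell\mid n}\mathfrak l^{\,\ord_\ell n},\qquad \mathfrak l=(\ell,t),\quad \norm(\mathfrak l)=\ell .
$$
If $\epsilon(\ell)=1$, then $\mathfrak l$ splits in $E=F(\theta_i)$ and $\rho(\mathfrak l^e)=e+1$ for $e\geq0$. If $\epsilon(\ell)=-1$, then $\mathfrak l$ is inert, and $\rho(\mathfrak l^e)$ is $1$ for even $e\geq0$ and $0$ for odd $e$. The lemma follows, since $\rho$ is multiplicative and vanishes on nonintegral ideals.
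\end{proof}

\begin{proposition}\label{count}
The number of isomorphism classes of triples with invariant $m\in\mathcal M$ is $\rho(t\fp^{-1}\fp_t^{-2})$ if $\fp$ is inert in $E$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
By Lemmas \ref{invariant} and \ref{ideals} we may assume \eqref{star}. By symmetry we may assume $i(p)=1$, so that $p$ is inert in $E_1$.

\emph{A base curve.} Take a supersingular curve $A$ and identify $\End^0(A)$ with $B_m$. Any isogeny from $A$ transports this identification to its target. The maximal order $\End(A)\otimes\Z_p$ contains all integral elements of the division algebra $B_m\otimes\Q_p$. So $\alpha_1,\alpha_2,\gamma$ lie in $\End(A)\otimes\Z_{(p)}$, and they act on the tangent space by scalars. A separable isogeny preserves these scalars, and the Frobenius isogeny raises them to the $p$-th power. Now $s_1$ acts by $\pm\sqrt{d_1}$, and Frobenius changes the sign. We may therefore choose $A$ so that $s_1$ acts by $\sqrt{d_1}$. Then $s_2$ acts by $m/\sqrt{d_1}$, which equals $\sqrt{d_2}$ in $k$ because $t\in\fp$. Consequently, for a finite subgroup $C\subset A(k)$, the quotient $(A/C,\alpha_1,\alpha_2)$ is a triple exactly when $\alpha_1,\alpha_2,\gamma$ preserve the Tate modules $T_\ell(A/C)$ for all $\ell\ne p$.

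\emph{Every triple $(A',\alpha_1',\alpha_2')$ with invariant $m$ is isomorphic to $A/C$ for a unique cyclic $C$.} By (F3) and the Skolem-Noether theorem, there is an isogeny $\phi:A\to A'$ with $\phi\alpha_i=\alpha_i'\phi$ for $i=1,2$. It is unique up to $\Q^\times$, since $B_m$ has center $\Q$. We require that $\phi$ be divisible by no integer greater than $1$, which determines it up to sign. As multiplication by $p$ is purely inseparable of degree $p^2$, the inseparable degree of $\phi$ is $1$ or $p$. It is not $p$, for then $2\alpha_1'-1$ would act by $-\sqrt{d_1}$. So $\phi$ is separable with cyclic kernel. Conversely, the quotient map by a cyclic $C$ is divisible by no integer greater than $1$, which gives uniqueness.

\emph{The local count.} Put $V_\ell=T_\ell(A)\otimes\Q$. The map $C\mapsto(T_\ell(A/C))_{\ell\ne p}$ identifies the finite cyclic subgroups of $A(k)$ with the families of homothety classes of lattices in the $V_\ell$ that agree with the class of $T_\ell(A)$ for almost all $\ell$. So we count the classes in $V_\ell$ that are stable under $\alpha_1,\alpha_2,\gamma$. By \eqref{generate}, it is enough to test $\gamma$ and $\alpha_i$, where $i=i(\ell)$.

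If $\epsilon(\ell)=-1$, then $V_\ell$ is a line over the unramified quadratic field $\Q_\ell(\alpha_i)$, and the $\alpha_i$-stable lattices $L$ form one class. Since $\gamma$ normalizes $\Z_\ell[\alpha_i]$, we have $\gamma L=\ell^eL$ for some $e$. Determinants give $2e=\ord_\ell n\ge0$. So there is exactly one stable class.

If $\epsilon(\ell)=1$, then $\Z_\ell[\alpha_i]\cong\Z_\ell\times\Z_\ell$, and $\gamma$ exchanges the two eigenlines of $\alpha_i$. For an eigenvector $x$, the $\alpha_i$-stable classes are represented once each by
$$
\Z_\ell\,x+\Z_\ell\,\ell^{-e}\gamma x,\qquad e\in\Z.
$$
Since $\gamma^2=-n$, this lattice is stable under $\gamma$ exactly when $0\le e\le\ord_\ell n$. So there are $1+\ord_\ell n$ stable classes.

For almost all $\ell$, the class of $T_\ell(A)$ is stable and is the only stable class. The number of triples is therefore the product of the local counts, and Lemma \ref{ideals} finishes the proof.
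\end{proof}

\section{The depth of a congruence}\label{series}

The \emph{order} of a power series is the degree of its lowest nonzero term, or $\infty$ for the zero series. Dots stand for terms of higher degree.

\begin{lemma}\label{power}
Assume that $p$ is a uniformizer of $W$. Let $P,\beta\in zW[[z]]$ and $r\ge1$ satisfy
\begin{enumerate}
\item $P=pz+\cdots$, and $P\equiv h(z^{p^2})\pmod p$ for some $h\in zW[[z]]$ with $h'(0)\in W^\times$;
\item $\beta'\equiv0\pmod{p^r}$;
\item $\beta\circ P-P\circ\beta\equiv p^r(cz^p+\cdots)\pmod{p^{r+1}}$ with $c\in W^\times$.
\end{enumerate}
Then $\beta$ has order $p^{2r-1}$ modulo $p$.
\end{lemma}

\begin{proof}
Let $o_\nu$ be the order of $\beta$ modulo $p^\nu$, and let $1\le\nu\le r$. Since $P'\equiv0\pmod p$, the series $P\circ\beta$ modulo $p^{\nu+1}$ depends only on $\beta$ modulo $p^\nu$. To compute it we may thus discard the terms of $\beta$ of degree less than $o_\nu$. As $P=pz+\cdots$, we find that
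$$
P\circ\beta\ \text{ has order }\ o_\nu\ \text{ modulo }p^{\nu+1}.
$$
Next write $P=h(z^{p^2})+pg$. By (2), and because $p^e/e!\in pW$ for $e\ge1$, Taylor's formula gives
$$
\beta\circ P=\sum_{e\ge0}\frac{p^e}{e!}\,g^e\,\beta^{(e)}\bigl(h(z^{p^2})\bigr)\equiv\beta\bigl(h(z^{p^2})\bigr)\pmod{p^{r+1}}.
$$
Hence
$$
\beta\circ P\ \text{ has order }\ p^2o_{\nu+1}\ \text{ modulo }p^{\nu+1}.
$$
For $\nu<r$ the two composites agree modulo $p^{\nu+1}$ by (3), so $o_\nu=p^2o_{\nu+1}$. For $\nu=r$ their difference has order $p<p^2o_{r+1}$, so $o_r=p$. Thus $o_1=p^{2r-1}$.
\end{proof}

\begin{proposition}\label{depth}
A congruent pair $(\lambda_1,\lambda_2)$ with invariant $m$ satisfies
$$
v(\lambda_1-\lambda_2)=\frac{1+\ord_\fp t}2 .
$$
\end{proposition}

\begin{proof}
Put $r=v(\lambda_1-\lambda_2)$, a positive integer by Lemma \ref{reduction}. Over $W/(\lambda_1-\lambda_2)$ the curves $A_{\lambda_1}$ and $A_{\lambda_2}$ coincide, and this curve carries both endomorphisms $s_i=2\alpha_{\lambda_i}-1$. By (F2) they satisfy $s_1s_2+s_2s_1=2m$. On the tangent space this says that
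\begin{equation}\label{bound}
r\le\ord_\fp t .
\end{equation}
If $p\mid D$, then $t\notin p\OO_F=\fp^2$. So $r=\ord_\fp t=1$, as required.

Now let $p\nmid D$. Then $p$ is a uniformizer of $W$. It is inert in both $E_i$, since they embed in $B_m$, which ramifies at $p$. Let $P_i=pz+\cdots$ and $S_i=\sqrt{d_i}\,z+\cdots$ in $W[[z]]$ be the expansions of the endomorphisms $p$ and $s_i$ of $A_{\lambda_i}$. Write $\ominus$ and $[m]$ for subtraction and multiplication by $m$ in the formal group of $A_{\lambda_1}$. We check the hypotheses of Lemma \ref{power} for
$$
P=P_1,\qquad \beta=(S_1\circ S_2)\ominus[m].
$$

Condition (1) holds because the reduction is supersingular.

Modulo $p^r$, the series $\beta$ is an endomorphism of the formal group, and $\beta'(0)=-2t\equiv0$ by \eqref{bound}. So $\beta$ pulls the invariant differential $(1+\cdots)\,dz$ back to zero modulo $p^r$. This is (2).

For (3), recall that $c_\nu(\lambda_2)-c_\nu(\lambda_1)\equiv c_\nu'(\lambda_1)(\lambda_2-\lambda_1)\pmod{p^{r+1}}$. By (F5), therefore,
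$$
P_2=P_1+p^rQ,\qquad Q\equiv uz^p+\cdots\pmod p,\quad u\in W^\times .
$$
Substitute this in $S_2\circ P_2=P_2\circ S_2$, and use $(\sqrt{d_2})^p\equiv-\sqrt{d_2}\pmod p$. We obtain
\begin{equation}\label{defect}
\begin{aligned}
S_2\circ P_1-P_1\circ S_2&\equiv p^r\bigl(Q\circ S_2-(S_2'\circ P_1)\,Q\bigr)\\
&\equiv p^r\bigl(-2u\sqrt{d_2}\,z^p+\cdots\bigr)\pmod{p^{r+1}}.
\end{aligned}
\end{equation}
Since $S_1$, $P_1$ and $[m]$ are commuting endomorphisms of the formal group of $A_{\lambda_1}$,
$$
(\beta\circ P_1)\ominus(P_1\circ\beta)=S_1\circ\bigl((S_2\circ P_1)\ominus(P_1\circ S_2)\bigr).
$$
Now $X\ominus Y$ is a unit of $W[[X,Y]]$ times $X-Y$, and $S_1$ is a unit of $W[[z]]$ times $z$. So $\beta\circ P_1-P_1\circ\beta$ is a unit of $W[[z]]$ times the left side of \eqref{defect}. This is (3).

By Lemma \ref{power}, $\beta$ has order $p^{2r-1}$ modulo $p$. But $\beta$ modulo $p$ is the expansion of $s_1s_2-m=4\gamma$, so its order is the inseparable degree of $4\gamma$. The reduced curve has no points of order $p$, so this is the $p$-part of $\deg(4\gamma)=16n$. Hence $2r-1=\ord_pn=\ord_\fp t$.
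\end{proof}

\section{The Yui-Zagier formula for $\omega_2$}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\fp$ be an odd prime of $F$. By Proposition \ref{resultant}, $\ord_\fp J$ is the sum of $v(\lambda_1-\lambda_2)$ over the congruent pairs. By \eqref{two} and Propositions \ref{count} and \ref{depth}, it is zero unless $\fp$ is inert in $E$, and then
$$
\ord_\fp J=\sum_{m\in\mathcal M}2\,\rho(t\fp^{-1}\fp_t^{-2})\,\frac{1+\ord_\fp t}2 .
$$
The primes of $F$ above $2$ split in $E$, and they do not divide $J$ by Proposition \ref{resultant}. Since $J$ is rational, the left side of the theorem is
$$
\log|J|=\frac12\log|\norm_{F/\Q}(J)|=\frac12\sum_\fp\ord_\fp(J)\log\norm(\fp),
$$
and this equals the right side.
\end{proof}

\begin{remark}
The proof explains why the prime factors of $J$ are less than $D/16$, while for $j$ the bound is $D/4$. The commutator of the two complex multiplications has degree $(D-m^2)/4$ and is inseparable. When the values of $\omega_2$ are congruent, it is also divisible by $2$.
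\end{remark}

\begin{thebibliography}{BKY12}

\bibitem[BKY12]{BKY} J. H. Bruinier, S. Kudla and T. Yang, \emph{Special values of Green functions at big CM points}, Int. Math. Res. Not. (2012), 1917--1967.

\bibitem[Deu41]{De} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. 14 (1941), 197--272.

\bibitem[Dor88]{Do} D. Dorman, \emph{Special values of the elliptic modular function and factorization formulae}, J. Reine Angew. Math. 383 (1988), 207--220.

\bibitem[GKZ87]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. 278 (1987), 497--562.

\bibitem[Gro86]{Gr} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.

\bibitem[GZ85]{GZ} B. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.

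\bibitem[HY11]{HY} B. Howard and T. Yang, \emph{Singular moduli refined}, Adv. Lect. Math. 19, International Press, 2011, 367--406.

\bibitem[Kea88]{Ke} K. Keating, \emph{Lifting endomorphisms of formal $A$-modules}, Compositio Math. 67 (1988), 211--239.

\bibitem[KM85]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[KY13]{KY} S. Kudla and T. Yang, \emph{On the pullback of an arithmetic theta function}, Manuscripta Math. 140 (2013), 393--440.

\bibitem[Lan87]{La} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem[LT65]{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965), 380--387.

\bibitem[LY20]{LY} Y. Li and T. Yang, \emph{On a conjecture of Yui and Zagier}, Algebra Number Theory 14 (2020), 2197--2238.

\bibitem[Ros03]{Ro} H. Roskam, \emph{On singular moduli for level 2 and 3}, arXiv:math/0304438.

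\bibitem[Sil09]{Si} J. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[TY26]{TY} W.-L. Tsai and D. Ye, \emph{Difference of the modular function $\omega_2(\tau)$, revisited}, arXiv:2608.29788.

\bibitem[Voi21]{Vo} J. Voight, \emph{Quaternion algebras}, Springer, 2021.

\bibitem[YY19]{YY} T. Yang and H. Yin, \emph{Difference of modular functions and their CM value factorization}, Trans. Amer. Math. Soc. 371 (2019), 3451--3482.

\bibitem[YZ97]{YZ} N. Yui and D. Zagier, \emph{On the singular values of Weber modular functions}, Math. Comp. 66 (1997), 1645--1662.

\end{thebibliography}

\end{document}
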